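\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\zet}{\mathbb Z}
\newcommand{\edge}{\vec K_2}
\newcommand{\leTT}{\preccurlyeq}
\newcommand{\nleTT}{\not\preccurlyeq}
\newcommand{\leh}{\preccurlyeq_h}
\newcommand{\calT}{\mathcal T}

\title{Density of the tension-continuous order---a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ne\v set\v ril and \v S\'amal proved that graphs ordered by the existence
of an $M$-tension-continuous ($TT_M$) mapping form a dense order, in which
finite antichains can moreover be extended within an interval. Their first
proof needs a structural Ramsey theorem. Their second needs the Sparse
Incomparability Lemma for homomorphisms and a reduction to finite groups.
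We give a short self-contained proof, based on one explicit construction
and the pigeonhole principle, that treats all abelian groups at once.
The construction also shows that every nonempty open interval of the order,
other than one consisting of the class of a single edge alone, is universal.
\end{abstract}

\noindent{\bfseries MSC}\quad 05C15, 05C25, 05C38

\section{Introduction}\label{sec:intro}

Our subject is the comparison of graphs by edge mappings that respect
tensions. The simplest instance can be described without any algebra.
For undirected graphs $G$ and $H$, a mapping $E(G)\to E(H)$ is
\emph{cut-continuous} if preimages of cuts are cuts. Every homomorphism
gives such a mapping, but there are others: a proper $3$-edge-coloring of
$K_4$ is a cut-continuous mapping to $K_3$. Write $G\prec_{cc}H$ if there
is a cut-continuous mapping from $G$ to $H$ and none from $H$ to $G$.
Ne\v set\v ril and \v S\'amal~\cite{NS1} proved the following analogue of
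Welzl's density theorem for homomorphisms~\cite{Wel}.

\begin{theorem}[Density]\label{thm:cc}
If $G\prec_{cc}H$ and $H$ is not bipartite, then some graph $K$ satisfies
$G\prec_{cc}K\prec_{cc}H$.
\end{theorem}

Their full result says more. It covers directed graphs and tensions with
values in any abelian group $M$. It makes $K$ incomparable with the members
of a given finite antichain. If $G$ has a homomorphism to $H$, it also puts
$K$ strictly between them in the homomorphism order. We give a new proof of
all of this (Theorem~\ref{thm:main}). With little extra work we obtain a
strengthening, whose general form is Theorem~\ref{thm:univ}.

\begin{theorem}[Universality]\label{thm:ccuniv}
Under the assumptions of Theorem~\ref{thm:cc}, every countable partial
order can be represented by graphs lying strictly between $G$ and $H$.
\end{theorem}

Tension-continuous mappings were introduced by DeVos, Ne\v set\v ril and
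Raspaud~\cite{DNR}. We know of two proofs of density for them. Both follow
the plan of the Ne\v set\v ril--Perles proof for homomorphisms
(see~\cite{HN}): take for $K$ the disjoint union of $G$ and a sparse
version $H'$ of $H$. The difficulty lies in finding $H'$.
\begin{itemize}
\item In \cite[Section~3]{NS1}, $H'$ is the product of $H$ with a Ramsey
  graph that has no short unbalanced circuits. The existence of that graph
  is proved by the amalgamation method.
\item The shorter proof in \cite[Section~6]{NS2} translates $TT_M$ mappings
  into homomorphisms to a Cayley graph $\Delta_M(G)$. For finite $M$ it
  then applies the Sparse Incomparability Lemma of Ne\v set\v ril and
  R\"odl~\cite{NR}, which extends Erd\H os's theorem on graphs of large
  girth and chromatic number~\cite{Erd}. Infinite groups need a further
  reduction.
\end{itemize}

We keep the plan but need none of these tools. We label the vertices of $H$
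by vectors with one coordinate for each edge, and let an edge change its own
coordinate only. This at least doubles the length of a shortest unbalanced
circuit. If the coordinates take enough values, a pigeonhole count shows
that the new graph maps to a small target only when $H$ does. Repeating the
step gives $H'$. The construction does not depend on $M$.

Several ingredients have earlier sources. With two values per coordinate
our construction is a well-known covering that doubles the girth; see, for
example, \cite[Proposition~10]{EH}. We are not aware of an earlier use of
the version with many values, which is no longer a covering. Cutting a graph
open and closing it again by pigeonhole is the idea of the arrow
construction of Ne\v set\v ril and Tardif~\cite{NT}. Zigzag paths whose
edges cancel in pairs appear in~\cite{NS1}, and Lemma~\ref{lem:absorb}
below isolates the last step of the proof given there. Universality of the
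whole $TT_M$ order is proved in~\cite{NS1,NS2}. For intervals of the
homomorphism order it is proved in~\cite{FHLN}, whose encoding of partial
orders we borrow.

Section~\ref{sec:def} fixes the notation and proves the few basic facts we
need. Section~\ref{sec:density} contains the construction and the complete
proof of density. Section~\ref{sec:univ} treats universality, and
Section~\ref{sec:misc} collects two further applications. No proof relies on
a cited result.

\section{Definitions \& Basic Properties}\label{sec:def}

\subsection{Basic notions}

Graphs are finite and directed; loops and parallel edges are allowed. We
write $e=uv$ if $e$ leads from $u$ to $v$. Disjoint union is denoted by $+$,
and $\edge$ is the graph with two vertices and one edge between them.
A \emph{circuit} is a connected subgraph in which, disregarding
orientation, every vertex has degree two. Going once around a circuit $C$
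divides its edges into the forward edges $C^+$ and the backward edges $C^-$.

Throughout, $M$ is a fixed abelian group. A function $\tau:E(G)\to M$ is a
\emph{tension} if it has equal sums over $C^+$ and $C^-$ for every circuit
$C$. For a \emph{potential} $p:V(G)\to M$ put $\delta p(uv)=p(v)-p(u)$.
The tensions are exactly the functions $\delta p$. Indeed, $\delta p$ is a
tension by telescoping. Conversely, given a tension $\tau$, choose $p$ so
that $\delta p=\tau$ on a maximal spanning forest. Each remaining edge
closes a circuit with the forest, so equality holds on that edge too.

A circuit $C$ is \emph{balanced} if $(|C^+|-|C^-|)\,a=0$ for all $a\in M$.
Let $g_M(G)$ be the least length of an unbalanced circuit in $G$. If there
is none, put $g_M(G)=\infty$ and call $G$ \emph{balanced}. Thus $G$ is
balanced iff all constant functions on $E(G)$ are tensions. For $M=\zet_2$
the number $g_M(G)$ is the odd girth.

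\subsection{Definitions}

A mapping $f:E(G)\to E(H)$ is \emph{$M$-tension-continuous}, or $TT_M$, if
the composition $\tau f$ is a tension on $G$ whenever $\tau$ is a tension on
$H$. We write $G\leTT H$ if such a mapping exists. This is a quasiorder,
since $TT_M$ mappings compose. Its strict part is denoted by $\prec$ and its
equivalence by $\approx$, and we put $(G,H)_M=\{K: G\prec K\prec H\}$.

A \emph{homomorphism} from $G$ to $H$ is a mapping $h:V(G)\to V(H)$ such
that for each edge $e=uv$ of $G$ there is an edge of $H$ from $h(u)$ to
$h(v)$. We fix one such edge and call it $h^\sharp(e)$. The symbols $\leh$,
$\prec_h$ and $(G,H)_h$ refer to the homomorphism order.

The $\zet_2$-tensions are the characteristic functions of cuts. So for
$M=\zet_2$ orientations are irrelevant, and $\prec$ is the relation
$\prec_{cc}$ of the introduction.

\subsection{Basic properties}

The following facts will be used without reference.

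\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $G\leh H$ then $G\leTT H$.
\item $G+G'\leTT H$ iff $G\leTT H$ and $G'\leTT H$.
\item $G\leTT\edge$ iff $G$ is balanced, and $\edge\leTT G$ iff $G$ has an
  edge. An edgeless graph lies below every graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from $(\delta p)\,h^\sharp=\delta(ph)$. Part 2 holds because
a function on $E(G+G')$ is a tension iff both of its restrictions are.
For part 3, note that every function on $E(\edge)$ is a tension, and that
these functions pull back to the constant functions on $E(G)$. The empty
mapping is trivially $TT_M$.
\end{proof}

A summand with no short unbalanced circuit is of no help to a small graph.

\begin{lemma}\label{lem:absorb}
Suppose that $G$ has an edge, $F\leTT G+L$, and $|E(F)|<g_M(L)$. Then
$F\leTT G$.
\end{lemma}

\begin{proof}
Let $f:E(F)\to E(G+L)$ be $TT_M$ and fix $e_0\in E(G)$. Put $f'(e)=f(e)$ if
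$f(e)\in E(G)$, and $f'(e)=e_0$ otherwise. Let $\delta p$ be a tension on
$G$. Fewer than $g_M(L)$ edges of $L$ lie in the image of $f$, so they form
a balanced graph. Hence there is a potential $q$ on $V(L)$ such that
$\delta q$ has the constant value $\delta p(e_0)$ on these edges. Then
$(\delta p)f'=\bigl(\delta(p\cup q)\bigr)f$, which is a tension on $F$.
So $f'$ is $TT_M$.
\end{proof}

\section{Density}\label{sec:density}

\subsection{Unfolding a graph}

Let $H$ be a graph and $n\ge1$ an integer. A \emph{label} is a vector
$x=(x_e)_{e\in E(H)}$ with entries in $\{0,1,\dots,n\}$. The
\emph{unfolding} $U_n(H)$ is the following graph.
\begin{itemize}
\item Its vertices are the pairs $(v,x)$, where $v\in V(H)$ and $x$ is a
  label.
\item For each edge $e=uv$ of $H$ and each ordered pair of labels $x,y$
  that differ in coordinate $e$ and nowhere else, it has an edge from
  $(u,x)$ to $(v,y)$. We denote this edge by $[e;x,y]$ and say that it
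  \emph{lies over}~$e$.
\end{itemize}

\begin{lemma}\label{lem:unfold}
\begin{enumerate}
\item $U_n(H)\leh H$.
\item $g_M(U_n(H))\ge 2\,g_M(H)$.
\item If $n>|E(H)|\cdot|E(G)|$ and $U_n(H)\leTT G$, then $H\leTT G$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The projection $(v,x)\mapsto v$ is a homomorphism. It sends $[e;x,y]$
to~$e$.

\smallskip
2. Let $C$ be an unbalanced circuit in $U_n(H)$, and let $D\subseteq H$ be
its projection. As we go around $C$, coordinate $e$ of the label changes
exactly at the edges lying over $e$. It returns to its initial value, so it
cannot change exactly once. Hence at least two edges of $C$ lie over each
edge of $D$. The graph $D$ is not balanced, as otherwise
$C\leTT D\leTT\edge$. Therefore $g_M(H)\le|E(D)|\le|E(C)|/2$.

\smallskip
3. Let $f:E(U_n(H))\to E(G)$ be $TT_M$, and let $X$ be the set of labels
with no zero entry. For $x\in X$ and $e\in E(H)$, let $x^e$ be the label
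obtained from $x$ by setting coordinate $e$ to $0$. Define the
\emph{$e$-color} of $x$ to be
\[
   c_e(x)=f([e;x^e,x])\in E(G).
\]
An \emph{$e$-line} is a set of $n$ labels in $X$ that agree outside
coordinate $e$. The $e$-lines partition $X$. Call $x$ \emph{$e$-lonely} if
no other label on its $e$-line has the same $e$-color. An $e$-line contains
at most $|E(G)|$ labels that are $e$-lonely. So the number of labels that
are $e$-lonely for some $e$ is at most
\[
   |E(H)|\cdot|E(G)|\cdot|X|/n<|X|.
\]
Fix $x\in X$ that is $e$-lonely for no $e$. For each $e$ choose $y=y(e)\ne x$
on the $e$-line of $x$ with $c_e(y)=c_e(x)$, and put
\[
   f'(e)=f([e;x,y]).
\]

We claim that $f':E(H)\to E(G)$ is $TT_M$. Let $\tau$ be a tension on $G$,
and write $\tau f=\delta p$. Consider an edge $e=uv$ of $H$ and $y=y(e)$.
Since $y^e=x^e$, the graph $U_n(H)$ contains the zigzag
\[
   (u,x)\longrightarrow(v,y)\longleftarrow(u,x^e)\longrightarrow(v,x).
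\]
Its last two edges have the same tail and the same image under $f$. Hence
$p(v,y)=p(v,x)$, and its first edge gives
\[
   \tau f'(e)=p(v,y)-p(u,x)=p(v,x)-p(u,x).
\]
Thus $\tau f'=\delta q$ for the potential $q(w)=p(w,x)$ on $H$.
\end{proof}

\subsection{Density}

Iterating the unfolding gives a Sparse Incomparability Lemma for $TT_M$
mappings.

\begin{lemma}\label{lem:SIL}
For every graph $H$ and integer $l\ge0$ there is a graph $H'$ such that
\begin{enumerate}
\item $H'\leh H$,
\item $g_M(H')>l$, and
\item if $G$ has at most $l$ edges and $H'\leTT G$, then $H\leTT G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_0=H$ and $H_{j+1}=U_{n_j}(H_j)$, where $n_j$ is any integer larger
than $l\cdot|E(H_j)|$. Let $H'=H_k$, where $2^k>l$. Each property follows by
applying the corresponding part of Lemma~\ref{lem:unfold} $k$ times; for the
second we also use $g_M(H)\ge1$.
\end{proof}

\begin{theorem}\label{thm:main}
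Let $M$ be an abelian group and $t\ge0$. Let $G\prec H$ and
$G_1,\dots,G_t\in(G,H)_M$. Suppose that none of $H,G_1,\dots,G_t$ is
equivalent to $\edge$. Then there is a graph $K$ such that
\begin{enumerate}
\item $G\prec K\prec H$, and
\item $K\nleTT G_i$ and $G_i\nleTT K$ for $i=1,\dots,t$.
\end{enumerate}
If moreover $G\leh H$, then $G\prec_h K\prec_h H$.
\end{theorem}

\begin{proof}
Let $l$ be the largest number of edges among $G,H,G_1,\dots,G_t$. Take $H'$
from Lemma~\ref{lem:SIL} and put $K=G+H'$. Then $G\leTT K\leTT H$. The graph
$H$ maps to none of $G,G_1,\dots,G_t$. By part 3 of Lemma~\ref{lem:SIL}
neither does $H'$, and hence neither does $K$.

Next let $F$ be one of $H,G_1,\dots,G_t$, and suppose that $F\leTT K$. Note
that $|E(F)|\le l<g_M(H')$. If $G$ has an edge, Lemma~\ref{lem:absorb} gives
$F\leTT G$, contrary to $G\prec F$. If $G$ is edgeless, then
$F\leTT\edge+H'$, and the same lemma gives $F\leTT\edge$. Since $G\prec F$,
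the graph $F$ has an edge. So $F\approx\edge$, which was excluded.

Finally, if $G\leh H$ then $G\leh K\leh H$. Both inequalities are strict,
because $K\nleTT G$ and $H\nleTT K$.
\end{proof}

\begin{corollary}\label{cor:density}
Let $G\prec H$ and $H\nleTT\edge$. Then $(G,H)_M$ is nonempty, and each
finite antichain in it with no member equivalent to $\edge$ can be extended
inside it. If $G\leh H$, the same is true of $(G,H)_M\cap(G,H)_h$.
\end{corollary}

\begin{remark}
The condition on $\edge$ in Theorem~\ref{thm:main} holds automatically when
$G$ has an edge, and it cannot be weakened. By Lemma~\ref{lem:basic},
nothing lies strictly between an edgeless graph and $\edge$, and every graph
is comparable with $\edge$. In~\cite{NS1} the condition is stated for $H$
only, but the proof there chooses an edge of $G$. The one case of that
statement not covered above is the one where $G$ is edgeless, $t=1$ and
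$G_1\approx\edge$, and in this case it is false.
\end{remark}

\begin{remark}\label{rem:undirected}
If $H$ is loopless, then $U_n(H)$ is an orientation of a simple graph: the
labels of two adjacent vertices determine $e$, and their first coordinates
determine the direction. So for $M=\zet_2$ our results hold for simple
undirected graphs, which we may orient arbitrarily. In particular we obtain
Theorem~\ref{thm:cc}. For the last assertion of Theorem~\ref{thm:main},
orient $H$ first and pull the orientation back to $G$ along the given
homomorphism.
\end{remark}

\section{Universality of intervals}\label{sec:univ}

We need one more property of the unfolding: it is monotone.

\begin{lemma}\label{lem:mono}
If $A\leh B$ then $U_n(A)\leh U_n(B)$.
\end{lemma}

\begin{proof}
Let $h$ be a homomorphism from $A$ to $B$. To a label $x$ of $A$ assign the
label $\bar x$ of $B$ given by
\[
  \bar x_d=\Bigl(\sum_{e:\;h^\sharp(e)=d}x_e\Bigr)\bmod (n+1).
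\]
If $x$ and $y$ differ exactly in coordinate $e$, then $\bar x$ and $\bar y$
differ exactly in coordinate $h^\sharp(e)$. So $(v,x)\mapsto(h(v),\bar x)$
is a homomorphism.
\end{proof}

In the proof of Lemma~\ref{lem:SIL} the numbers $n_j$ only have to be large.
Hence, for given $l$, one sequence $n_0,n_1,\dots$ serves any finite family
of graphs. With such a common choice, $A\leh B$ implies $A'\leh B'$ within
the family.

\begin{lemma}\label{lem:family}
Suppose that $G$ has an edge and $H\nleTT G$. Then there are graphs $F_S$,
indexed by the finite sets $S$ of positive integers, such that
$F_\emptyset=H$ and
\begin{enumerate}
\item if $S\supseteq T$ then $F_S\leh F_T$;
\item if $\calT$ is a finite family of finite sets, none contained in $S$,
  then $F_S\nleTT G+\sum_{T\in\calT}F_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the graphs and verify both properties for subsets of
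$[k]=\{1,\dots,k\}$ by induction on $k$. For $k=0$ the family $\calT$ must
be empty, and property 2 says that $H\nleTT G$.

For $k\ge1$, let $l$ be the number of edges of
$G+\sum_{S\subseteq[k-1]}F_S$. For $S\subseteq[k-1]$ put
$F_{S\cup\{k\}}=(F_S)'$, using Lemma~\ref{lem:SIL} with this $l$ and a
common sequence $n_j$. Property 1 follows from the induction hypothesis, the
relation $A'\leh A$, and monotonicity. For property 2, suppose that
$F_S\leTT G+\sum_{T\in\calT}F_T$.

If $k\notin S$, then $F_S$ has at most $l$ edges, while $g_M(F_T)>l$
whenever $k\in T$. By Lemma~\ref{lem:absorb} we may delete all summands with
$k\in T$. This contradicts the induction hypothesis.

If $k\in S$, let $\calT^*=\{T\setminus\{k\}:T\in\calT\}$ and
$D=G+\sum_{T\in\calT^*}F_T$. Property 1 gives $F_S\leTT D$. As $D$ has at
most $l$ edges, Lemma~\ref{lem:SIL} gives $F_{S\setminus\{k\}}\leTT D$. But
no member of $\calT^*$ is contained in $S\setminus\{k\}$, so this too
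contradicts the induction hypothesis.
\end{proof}

The remaining step follows \cite[Section~2]{FHLN}.

\begin{theorem}\label{thm:univ}
Let $M$ be an abelian group, $G\prec H$ and $H\nleTT\edge$. Then every
countable partial order embeds into $(G,H)_M$.
\end{theorem}

\begin{proof}
We may assume that $G$ has an edge; otherwise replace it by $\edge$. Let
$\sqsubseteq$ be a partial order on a set $P$ of positive integers. With the
graphs of Lemma~\ref{lem:family}, define for $i\in P$
\[
   S_i=\{a\in P: a\le i,\ i\sqsubseteq a\},\qquad
   Q_i=G+\sum_{a\le i,\ a\sqsubseteq i}F_{S_a}.
\]
Clearly $G\leTT Q_i\leTT H$. Property 2 with $\calT=\emptyset$ gives
$Q_i\nleTT G$. Since $a\in S_a$, the same property with $S=\emptyset$ gives
$H\nleTT Q_i$. So $Q_i\in(G,H)_M$.

Suppose that $i\sqsubseteq j$, and let $F_{S_a}$ be a summand of $Q_i$. Then
$a\sqsubseteq j$. If $a\le j$, then $F_{S_a}$ is also a summand of $Q_j$. If
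$a>j$, then $S_a\supseteq S_j$, so $F_{S_a}$ maps to the summand $F_{S_j}$
of $Q_j$. Hence $Q_i\leTT Q_j$.

Conversely, if $Q_i\leTT Q_j$ then $F_{S_i}\leTT Q_j$. By property 2 we have
$S_a\subseteq S_i$ for some $a\sqsubseteq j$. Then $a\in S_i$, and so
$i\sqsubseteq a\sqsubseteq j$.
\end{proof}

By Remark~\ref{rem:undirected}, Theorem~\ref{thm:ccuniv} is the case
$M=\zet_2$. This argument concerns the order only. It does not replace the
embeddings of categories constructed in~\cite{NS1,NS2}.

\section{Miscellanea}\label{sec:misc}

\subsection{Bounded antichains}

DeVos, Ne\v set\v ril and Raspaud~\cite{DNR} asked for an infinite antichain
of graphs with bounded chromatic number. The solution given in~\cite{NS1}
uses only the density theorem, so it now has an elementary proof as well.

\begin{corollary}
For every nontrivial abelian group $M$, the $TT_M$ order contains an
infinite antichain of $3$-colorable graphs.
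\end{corollary}

\begin{proof}
If $3a=5a=0$ then $a=0$. So one of the directed circuits of lengths $3$ and
$5$ is unbalanced; call it $H$. Apply Theorem~\ref{thm:main} repeatedly with
$G=\edge$, each time taking for $G_1,\dots,G_t$ the graphs found so far.
Each of them has a homomorphism to $H$.
\end{proof}

\subsection{Homomorphisms and girth}

Part 3 of Lemma~\ref{lem:unfold} has a counterpart for homomorphisms:
\emph{if $n>|E(H)|\cdot|V(G)|$ and $U_n(H)\leh G$, then $H\leh G$.}
To see this, let $h$ be a homomorphism from $U_n(H)$ to $G$, and use the
colors $c_e(x)=h(v,x)$ for $e=uv$. The same count gives a label $x$ that is
$e$-lonely for no $e$. For $e=uv$ and $y=y(e)$, the edge $[e;x,y]$ shows
that $G$ has an edge from $h(u,x)$ to $h(v,y)=h(v,x)$. So $w\mapsto h(w,x)$
is a homomorphism from $H$ to $G$.

In particular, unfolding a tournament on $c$ vertices $k$ times, with large
enough parameters, gives a graph of chromatic number $c$ and odd girth at
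least $2^k$.

Unfoldings do not have large girth: for $n\ge3$ there are circuits of length
four over every edge. In this respect the lemma of~\cite{NR} gives more than
our construction. Such circuits are balanced, however, so they do not affect
the proof of density.

\end{document}
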